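\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}
\calclayout
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bG}{\mathbf{G}}
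\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tB}{{}^2\mathsf{B}_2}
\newcommand{\tG}{{}^2\mathsf{G}_2}
\newcommand{\tF}{{}^2\mathsf{F}_4}
\newcommand{\Gtwo}{\mathsf{G}_2}

\begin{document}
\title[The inductive McKay--Navarro condition for Suzuki and Ree groups]
{A short proof of the inductive McKay--Navarro condition for the Suzuki and Ree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Johansson's theorem that the inductive McKay--Navarro condition holds for the Suzuki and Ree groups at every prime, and at the prime $3$ for those groups $\PSL_3(q)$, $\PSU_3(q)$ and $\Gtwo(q)$ whose Sylow normalizer is non-generic. Almost all of the required character extensions come from three short lemmas on finite groups. The exceptional covering groups are treated by hand from their ATLAS data.
\end{abstract}
\maketitle

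\section{Introduction}
Let $p$ be a prime. According to the McKay conjecture, a finite group and the normalizer of one of its Sylow $p$-subgroups have equally many irreducible characters of degree prime to $p$. Navarro \cite{Nav04} proposed that the two sets of characters also carry the same action of a certain group $\cH$ of Galois automorphisms.

Navarro, Sp\"ath and Vallejo \cite{NSV20} showed that this refinement follows from an inductive condition on the finite simple groups. The condition is known for groups of Lie type in their defining characteristic \cite{Ruh21,Joh22}, for $p=2$ \cite{RS22} and for $\PSL_2(q)$ \cite{Tap25}; see \cite{RSST25} for further progress. Our subject is the following theorem of Johansson \cite{Joh21}, which covers groups that the general methods leave out.

\begin{theoremA}
The following groups satisfy the inductive McKay--Navarro condition:
\begin{enumerate}[(i)]
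\item the Suzuki and Ree groups, for every prime $p$;
\item $\PSL_3(q)$ with $q\equiv4,7 \bmod 9$ and $\PSU_3(q)$ with $q\equiv2,5\bmod 9$, for $p=3$;
\item $\Gtwo(q)$ with $q\equiv2,4,5,7\bmod 9$, for $p=3$.
\end{enumerate}
\end{theoremA}

As usual, the solvable groups $\tB(2)$ and $\PSU_3(2)$ are omitted, and $\tG(3)$, $\tF(2)$ and $\Gtwo(2)$ stand for their derived subgroups.

The condition asks for an equivariant bijection and for control of the Galois action on character extensions. In \cite{Joh21} the extensions are constructed family by family. This uses Deligne--Lusztig theory for disconnected groups, extensions of Gelfand--Graev characters and of their duals, the outer classes of $\PSU_3(q).2$, and computations in \textsf{GAP}. We replace these arguments by the following observations.
\begin{enumerate}[(1)]
\item For a Suzuki or Ree group, the global and the local characters are fibred over the same set of torus characters, and the stabilizer of a fibre acts trivially on it. So the bijection only requires counting.
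\item Let $\tau$ be the Galois automorphism that inverts the roots of unity of odd order and fixes those of $2$-power order. It fixes all global characters in question, with at most six exceptions. Since the outer automorphism group has odd order, such a character has a \emph{unique} $\tau$-invariant extension.
\item The exceptions, and the characters of $\Gtwo(q)$, lie in principal blocks for which classical block theory supplies the extension.
\item In (ii), five of the six characters take the value $\pm1$ on elements of order $3$, and this alone implies the extension condition.
\end{enumerate}

Observation (2) adapts the unique real extension of Navarro and Tiep \cite[Lemma 2.1]{NT08}. For (3) we use theorems of Green \cite{Gre74} and of Alperin and Dade \cite{Alp76,Dad77}; the latter is applied to similar rationality questions in \cite{RS26}. Lemma \ref{gcd}, which underlies (3) and (4), is a variant for generalized characters of the multiplicity criteria in \cite[Theorem 3.2]{BKNT25} and \cite[Theorem 2.6]{Tap25}. Multiplicity one arguments already occur in \cite{Joh21}.

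Like \cite{Joh21}, we take the defining characteristic from \cite{Ruh21} and \cite[Theorem 1.1]{Joh22}. These results include $\tF(2)'$ for $p=2$, $\tG(3)'\cong\PSL_2(8)$ for $p=2,3$, and $\Gtwo(2)'\cong\PSU_3(3)$ for $p=3$. We also use the known lists of $p'$-characters \cite{IMN07,Mal07,Mal08} and, for five small groups, the ATLAS \cite{ATLAS}. No result of \cite{Joh21} is used.

\section{Preliminaries}
\subsection{Actions on characters}\label{actions}
Put $\cG=\Gal(\Qab/\Q)$. Let $\cH$ consist of those $\sigma\in\cG$ that raise all roots of unity of $p'$-order to the same power $p^j$, $j\in\mathbb{Z}$. We call $\sigma$ \emph{even} or \emph{odd} according to the parity of $j$. We embed $\Qab$ in $\overline{\Q}_p$. An element of $\Qab$ is then fixed by $\cH$ if and only if it lies in $\Q_p$.

Let $Y\unlhd D$ be finite groups and let $K\le\Aut(D)\times\cG$ stabilize $Y$. Suppose that $\theta\in\Irr(Y)$ is invariant under $D$ and $K$. By \cite[Corollary 1.2, Lemma 1.4]{NSV20}, there is a projective representation $\cP$ of $D$ over $\Qab$ associated with $\theta$ whose factor set consists of roots of unity. Each $k\in K$ determines a unique function $\mu_k$ on $D/Y$ such that $\cP^k$ is similar to $\mu_k\cP$.

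\subsection{Inductive McKay--Navarro condition}
Let $S$ be a non-abelian simple group, $G$ its universal covering group, $Z=Z(G)$, and $P$ a Sylow $p$-subgroup of $G$. Let $\Gamma$ be the stabilizer of $P$ in $\Aut(G)=\Aut(S)$. We write $c_x$ for conjugation by $x$, identify $S$ with the group of inner automorphisms, and put $K_\chi=(\Gamma\times\cH)_\chi$. The condition of \cite[Definitions 1.5 and 3.1]{NSV20} reads as follows.

\begin{condition}\label{cond}
For some $\Gamma$-stable subgroup $N$ with $N_G(P)\le N<G$:
\begin{enumerate}[(1)]
\item There is a $\Gamma\times\cH$-equivariant bijection $\Omega\colon\Irr_{p'}(G)\to\Irr_{p'}(N)$.
\item For each $\chi\in\Irr_{p'}(G)$ there are projective representations of $G\rtimes\Gamma_\chi$ and $N\rtimes\Gamma_\chi$ as in Section \ref{actions}, associated with $\chi$ and $\Omega(\chi)$, which have the same factor set, the same functions $\mu_k$ for $k\in K_\chi$, and the same scalars on the elements $xc_x^{-1}$, $x\in N_G(P)$.
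\end{enumerate}
\end{condition}

Since $O_p(Z)\le P'$, all $p'$-characters of $G$ and $N$ are trivial on $O_p(Z)$. We therefore replace $G$ by $G/O_p(Z)$. The characters that are trivial on $Z$ can be treated separately from the others, as long as the same $N$ is used.

We express (2) by a single character, using a diagonal group of the kind familiar from \cite{Mar96}. Put
\[
D_\chi=\bigl((G\times N)\rtimes\Gamma_\chi\bigr)\big/\{(x,x)c_x^{-1}\mid x\in N_G(P)\},
\]
and let $Y=(G\times N)/\{(z,z)\mid z\in Z\}$ be the image of $G\times N$ in $D_\chi$. Let $\psi\in\Irr(N)$ be $K_\chi$-invariant and lie over the same character of $Z$ as $\chi$. We say that $\chi$ and $\psi$ are \emph{matched} if $\chi\times\overline\psi\in\Irr(Y)$ has a $K_\chi$-invariant extension to $D_\chi$.

\begin{lemma}\label{match}
\begin{enumerate}[(a)]
\item If $\chi$ and $\Omega(\chi)$ are matched, then (2) holds for $\chi$.
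\item If $\chi$ and $\psi$ are trivial on $Z$ and have $K_\chi$-invariant extensions to the subgroups $S\Gamma_\chi$ and $(N/Z)\Gamma_\chi$ of $\Aut(S)$, then they are matched.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $\cP$ for $\chi$. Realize the invariant extension by a representation $\mathcal{D}$ over $\Qab$ that restricts to $G\times N$ as $\cP_G\otimes\mathcal{Y}$. By Schur's lemma, $\mathcal{D}((g,n)\gamma)=\cP(g\gamma)\otimes\cQ(n\gamma)$ for a projective representation $\cQ$ of $N\rtimes\Gamma_\chi$ associated with $\overline{\Omega(\chi)}$. The factor set, the functions $\mu_k$ and the scalars on the elements $(x,x)c_x^{-1}$ are trivial for $\mathcal{D}$. Hence these data for $\cQ$ are inverse to those for $\cP$, and $\cP$ and the contragredient of $\cQ$ satisfy (2).

(b) Inflate the two extensions along $(g,n)\gamma\mapsto c_g\gamma$ and $(g,n)\gamma\mapsto c_n\gamma$, and multiply the first by the complex conjugate of the second.
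\end{proof}

\subsection{Suzuki and Ree groups}\label{setup}
Here and in Sections \ref{secbij} and \ref{secext}, let $S$ be $\tB(q)$, $\tG(q)$ or $\tF(q)$, where $q=l^n$, $l\in\{2,3\}$, and $n\ge3$ is odd. Then $\Aut(S)$ is a split extension of $S$ by the cyclic group of field automorphisms, of order $n$. The Schur multiplier is trivial unless $S=\tB(8)$, whose covering group we defer to Section \ref{small}. So we work with $G=S$. Let $p\ne l$ divide $|G|$. We defer to Section \ref{secree} the cases $p=2$ for $\tG(q)$, and $p=3$ for $\tF(q)$ with $q\equiv2,5\bmod9$.

Write $G=\bG^F$ for a simple algebraic group $\bG$. Let $\bT$ be the $F$-stable maximal torus in Table \ref{tori} such that $p$ divides the order of $T=\bT^F$; for $p=3$ we take $|T|=(q+1)^2$. Put $N=N_G(\bT)$ and $W=N/T$. We use the following known facts.

\begin{table}[htbp]
\begin{tabular}{lllll}
\toprule
$G$ & $|T|$ & $W$ & $W_\theta\neq1$ with $\theta\ne1$ & character field of $W$\\
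\midrule
$\tB(q)$ & $q-1$ & $C_2$ & & $\Q$\\
 & $q\pm\sqrt{2q}+1$ & $C_4$ & & $\Q(i)$\\
$\tG(q)$ & $q-1$ & $C_2$ & $C_2$ & $\Q$\\
 & $q+1$ & $C_6$ & $C_2$ & $\Q(\sqrt{-3})$\\
 & $q\pm\sqrt{3q}+1$ & $C_6$ & & $\Q(\sqrt{-3})$\\
$\tF(q)$ & $(q-1)^2$ & $D_{16}$ & $C_2$ & $\Q(\sqrt2)$\\
 & $(q+1)^2$ & $\GL_2(3)$ & $C_2$, $S_3$ & $\Q(\sqrt{-2})$\\
 & $(q\pm\sqrt{2q}+1)^2$ & $G_8$ & $C_4$ & $\Q(i)$\\
 & $q^2-q+1$ & $C_6$ & $C_3$ & $\Q(\sqrt{-3})$\\
 & $q^2+q+1\pm\sqrt{2q}(q+1)$ & $C_{12}$ & & $\Q(i,\sqrt{-3})$\\
\bottomrule
\end{tabular}
\medskip
\caption{Tori and the stabilizers of $\theta\in\Irr(T)$. Here $G_8$ is the Shephard--Todd group of order $96$.}\label{tori}
\end{table}

\begin{enumerate}[(F1)]
\item \cite[Sections 16, 17]{IMN07}, \cite{Shi75}. The group $N$ splits over $T$, some element of $W$ inverts $T$, and $T$ has no element of order $4$. The stabilizers $W_\theta$ are reflection subgroups of $W$, as listed in Table \ref{tori}. For $l=3$ the listed ones occur only for $\theta$ of order $2$. The centralizer of a non-trivial semisimple element is a torus, or has type $\mathsf{A}_1(q)$ or ${}^2\mathsf{A}_2(q)$, or is a Levi subgroup $\tB(q)\times C_m$ with $m\mid(q-1)(q^2+1)$.
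\item \cite[Theorems 8.4, 8.5]{Mal07}. We may assume that $N_G(P)\le N$. Let $\mathcal{E}_\theta$ be the set of irreducible constituents of $R_\bT^\bG(\theta)$ of $p'$-degree. As $\theta$ runs over $\Irr(T)$ modulo $W$, these sets partition $\Irr_{p'}(G)$, and $|\mathcal{E}_\theta|=|\Irr_{p'}(N\mid\theta)|$.
\item \cite[Section 4.5]{GM20}, \cite{Mal90}. All unipotent characters of $G$ are $\Aut(G)$-invariant. The irrational ones are:
\begin{itemize}
\item for $\tB(q)$, two with field $\Q(i)$, of degree $\sqrt{q/2}\,(q-1)$;
\item for $\tG(q)$, six with field $\Q(\sqrt{-3})$, of degrees divisible by $(q-1)/2$;
\item for $\tF(q)$, eight with field $\Q(i)$, of degrees divisible by $(q-1)(q^3+1)$, and two with field $\Q(\sqrt{-3})$, of degree $q^2(q^4-1)^2/3$.
\end{itemize}
\end{enumerate}

We choose $F$ so that the automorphisms are easy to see. Let $\bT$ be the standard maximal torus, $F_l$ the standard Frobenius map over $\mathbb{F}_l$, and $F_0$ the standard Steinberg map defining $G$. Take $F=c_{\dot w}F_0$, where $\dot w\in N_\bG(\bT)^{F_l}$ represents the required type of torus. Then $F_l$ commutes with $F$. It induces an automorphism $\phi$ of $G$ that raises the elements of $T$ to their $l$-th power and acts trivially on $W$. The Lang--Steinberg isomorphism $\bG^F\cong\bG^{F_0}$ turns $\phi$ into $F_l$ times an inner automorphism, so $\phi$ generates $\Out(G)$. By (F2) and the Frattini argument, $N\Gamma=N\langle\phi\rangle$. In particular $N$ is $\Gamma$-stable, and $N\Gamma/N$ is cyclic of order $n$.

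If $l=2$, then $\bT^{F_2}=1$, so $N_\bG(\bT)^{F_2}$ is an $F$-stable complement to $\bT$ in $N_\bG(\bT)$. In this case we can therefore write $N=T\rtimes W$ with $W$ centralized by $\phi$.

\section{Equivariant bijections}\label{secbij}
The irreducible characters of $N=T\rtimes W$ over $\theta$ are
\[
\psi(\theta,\eta)=\Ind_{T\rtimes W_\theta}^N\bigl(tw\mapsto\theta(t)\eta(w)\bigr),\qquad\eta\in\Irr(W_\theta).
\]
We call $\eta$ the \emph{label} of $\psi(\theta,\eta)$. The set $\mathcal{E}_\theta$ lies in a single Lusztig series $\mathcal{E}(G,s)$. The \emph{label} of $\chi\in\mathcal{E}_\theta$ is the unipotent character $\eta$ of $C_{G^*}(s)$ that corresponds to $\chi$ under a Jordan decomposition, where $G^*\cong G$ is the dual group. Thus $\chi(1)=|G^*:C_{G^*}(s)|_{l'}\,\eta(1)$, and we take $\eta=\chi$ if $s=1$. Only the degree and the field of $\eta$ will matter.

\begin{lemma}\label{labels}
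The labels of all characters in $\Irr_{p'}(G)$ and $\Irr_{p'}(N)$ are $\cH$-invariant.
\end{lemma}
\begin{proof}
A local label has values in the field given in Table \ref{tori}, and we claim that this field lies in $\Q_p$. Note that $p$ is odd. For $l=2$, the square $2q$ is congruent to $\pm2$ modulo $p$ if $p\mid q\mp1$. In the other rows with $l=2$, the order of $q$ modulo $p$ is $4$, $6$ or $12$, respectively, and it divides $p-1$. For $l=3$ and $p\mid q^3+1$, the square $3q^3$ is congruent to $-3$. This proves the claim.

Unipotent characters of types $\mathsf{A}_1$ and ${}^2\mathsf{A}_2$ have distinct degrees and are rational. So an irrational global label $\eta$ is one of the characters in (F3), and $p$ divides $|C_{G^*}(s)|$ but not $\eta(1)$. If the field of $\eta$ is $\Q(i)$, this forces $p\mid q^6+1$, whence $i\in\Q_p$. If it is $\Q(\sqrt{-3})$, it forces $W\cong C_6$ or $C_{12}$, and the claim applies.
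\end{proof}

The next lemma will be used both for the bijection and for the extensions.

\begin{lemma}\label{rigid}
Let $\chi$ lie in $\mathcal{E}_\theta$ or in $\Irr(N\mid\theta)$. Suppose that $k=(\gamma,\sigma)\in\Gamma\times\cG$ stabilizes the $W$-orbit of $\theta$ and that $\sigma$ fixes the label $\eta$ of $\chi$. Then $\chi^k=\chi$.
\end{lemma}
\begin{proof}
If $\theta=1$, then $\gamma$ and $\sigma$ both fix $\chi$. So let $\theta\ne1$.

Suppose that $\chi\in\mathcal{E}_\theta$. After multiplying $\gamma$ by an element of $N$, we may assume that $k$ fixes $\theta$. Then $k$ fixes $R_\bT^\bG(\theta)$ and stabilizes $\mathcal{E}_\theta$. By (F1), $\chi$ is the only character of its degree in $\mathcal{E}_\theta$, unless $\eta$ is a cuspidal character of $\tB(q)$. In that case $\theta$ determines a Levi subgroup $\bL\supseteq\bT$ dual to the centralizer of $s$ and a linear character $\hat\theta$ of $\bL^F$ extending $\theta$. We have $\chi=\pm R_\bL^\bG(\hat\theta\eta')$ with $\eta'\in\{\eta,\overline\eta\}$. Here Lusztig induction is independent of the parabolic subgroup and commutes with $k$; see \cite[Section 3.3]{GM20}. Now $k$ fixes $\bL$ and $\hat\theta$, and it fixes $\eta'$ by (F3). So it fixes $\chi$.

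Suppose that $\chi=\psi(\theta,\eta)$. We may assume that $W_\theta\ne1$. If $l=3$, then only two characters lie over $\theta$. They are rational, and $N\Gamma/N$ cannot interchange them because it has odd order. If $l=2$, then $\gamma$ acts as a power of $\phi$, so $\chi^k=\psi(\theta^b,\eta)$ for some $b$ prime to $|T|$. By assumption $\theta^b=\theta^w$ for some $w\in W$, which normalizes $W_\theta=W_{\theta^b}$. It suffices to show that $w$ fixes $\eta$. This is clear if $W$ is abelian or if $W_\theta$ is $C_2$ or $S_3$. In the remaining case $W_\theta$ is generated by a reflection of order $4$, and $w$ centralizes it because conjugation preserves determinants.
\end{proof}

\begin{prop}\label{bij}
There is a $\Gamma\times\cH$-equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(N)$.
\end{prop}
\begin{proof}
By (F2), both sets map equivariantly to $\Irr(T)/W$, with fibres of equal size. By Lemmas \ref{labels} and \ref{rigid}, the stabilizer of a point of $\Irr(T)/W$ acts trivially on both fibres. Choose any bijection between the fibres over one point of each $\Gamma\times\cH$-orbit, and transport it along the orbit.
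\end{proof}

\section{Character extensions}\label{secext}
We begin with three general lemmas. In the first two, $Y\unlhd D$, $K$ and $\theta$ are as in Section \ref{actions}. Recall that $\tau\in\cG$ inverts the roots of unity of odd order and fixes those of $2$-power order.

\begin{lemma}\label{tau}
If $D/Y$ is cyclic of odd order and $\theta^\tau=\theta$, then $\theta$ has a $K$-invariant extension to $D$.
\end{lemma}
\begin{proof}
Take any extension $\hat\theta$ and write $\hat\theta^\tau=\beta\hat\theta$ with $\beta\in\Irr(D/Y)$. For $\delta\in\Irr(D/Y)$, the extension $\delta\hat\theta$ is fixed by $\tau$ if and only if $\delta^2=\beta$. So exactly one extension is fixed by $\tau$. It is $K$-invariant because $K$ commutes with $\tau$.
\end{proof}

\begin{lemma}\label{gcd}
Suppose that the multiplicities $\langle\Phi_Y,\theta\rangle$, for the $K$-invariant generalized characters $\Phi$ of $D$, have greatest common divisor $1$. Then $\theta$ has a $K$-invariant extension to $D$.
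\end{lemma}
\begin{proof}
Choose $\Phi$ with $\langle\Phi_Y,\theta\rangle=1$ and discard the constituents that do not lie over $\theta$. Write $\Phi=\Phi_+-\Phi_-$, where $\Phi_\pm$ are characters, possibly zero, without common constituents. Both are $K$-invariant. By Clifford theory, $\Phi_\pm$ is afforded by $\cQ_\pm\otimes\cP$, where $\cQ_\pm$ is a projective representation of $D/Y$ over $\Qab$ whose factor set is inverse to that of $\cP$. Invariance means that $\mu_k\cQ_\pm^k$ is similar to $\cQ_\pm$ for all $k\in K$. Put $f=\det\cQ_+/\det\cQ_-$. Since $\deg\cQ_+-\deg\cQ_-=1$, the factor set of $f\cP$ is trivial and $\mu_kf^k=f$. So $f\cP$ affords a $K$-invariant extension.
\end{proof}

\begin{lemma}\label{block}
Let $A=X\rtimes E$ be a finite group with $E$ cyclic, and let $P$ be a Sylow $p$-subgroup of $X$. Let $\chi\in\Irr_{p'}(X)$ be $E$-invariant and lie in the principal block. Assume that
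\begin{enumerate}[(a)]
\item $E$ centralizes $P$, or
\item $P$ is cyclic and $\chi$ is non-exceptional.
\end{enumerate}
Then $\chi$ has an $\cH_\chi$-invariant extension to $A$.
\end{lemma}
\begin{proof}
We first find an $\cH_\chi$-invariant extension $\hat\chi$ to $B=X\rtimes E_{p'}$. In case (a), restriction is a bijection between the irreducible characters of the principal blocks of $B$ and $X$ \cite{Alp76,Dad77}. Principal blocks are $\cG$-stable, so we may take the preimage of $\chi$. In case (b), $\chi$ is afforded by a Heller translate of the trivial lattice $\mathbb{Z}_p$ \cite{Gre74}. Since $p\nmid|B:X|$, a minimal projective resolution of $\mathbb{Z}_p$ over $\mathbb{Z}_pB$ restricts to a minimal one over $\mathbb{Z}_pX$. So the corresponding Heller translate for $B$ affords a $\Q_p$-valued extension.

The $\cH_\chi$-invariant characters $\Ind_B^A\hat\chi$ and $\Ind_E^A1$ contain $\chi$ with the coprime multiplicities $|E|_p$ and $\chi(1)$. Now apply Lemma \ref{gcd}.
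\end{proof}

\subsection{Global characters}
We return to the setting of Section \ref{setup}. By (F1), every $\theta\in\Irr(T)$ satisfies $\theta^\tau=\theta^{-1}$, and this character is $W$-conjugate to $\theta$. So by Lemma \ref{rigid}, $\tau$ fixes each $p'$-character of $G$ or $N$ whose label has values in $\Q(i,\sqrt2)$.

\begin{prop}\label{global}
Each $\chi\in\Irr_{p'}(G)$ has a $K_\chi$-invariant extension to $G\Gamma_\chi$.
\end{prop}
\begin{proof}
By (F3), Lemma \ref{tau} applies unless $\chi$ is unipotent with field $\Q(\sqrt{-3})$. In that case $W\cong C_6$ or $C_{12}$, as in the proof of Lemma \ref{labels}, so $P$ is cyclic. For these primes the unipotent $p'$-characters are the non-exceptional characters of the principal block \cite{His91}. So Lemma \ref{block}(b) applies.
\end{proof}

\subsection{Local characters}
\begin{prop}\label{local}
Each $\psi\in\Irr_{p'}(N)$ has a $K_\psi$-invariant extension to $N\Gamma_\psi$.
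\end{prop}
\begin{proof}
Write $\psi=\psi(\theta,\eta)$. By Table \ref{tori}, Lemma \ref{tau} applies if $W$ is not cyclic or if $\eta=1$. Let $W$ be cyclic. Then $\psi=\lambda\cdot\psi(\theta,1)$ for some $\lambda\in\Irr(W)$, so it suffices to extend $\lambda$ to a $\Q_p$-valued character of $N\Gamma$. Here $P\le T$ is cyclic, and $W$ acts faithfully on its subgroup of order $p$. The action of $N\Gamma$ on this subgroup gives a character $N\Gamma\to\mathbb{F}_p^\times\hookrightarrow\mathbb{Z}_p^\times$ whose restriction to $N$ generates $\Irr(W)$. One of its powers extends $\lambda$.
\end{proof}

\subsection{Verification of the inductive condition}
Propositions \ref{bij}, \ref{global} and \ref{local}, together with Lemma \ref{match}, give the following.

\begin{theorem}\label{generic}
For $S$ and $p$ as in Section \ref{setup}, Condition \ref{cond} holds for the characters that are trivial on $Z$.
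\end{theorem}

\section{Groups with non-generic Sylow normalizers}
From now on $N=N_G(P)$. In Sections \ref{secree} and \ref{seclin}, the structure of $N$ and the lists of $p'$-characters of $S$ are taken from \cite[Section 17]{IMN07} and \cite[Section 3]{Mal08}.

\subsection{The Ree groups and the groups $\Gtwo(q)$}\label{secree}
\begin{prop}\label{ree}
Let $q>3$. Let $S=\tG(q)$ and $p=2$, or let $S\in\{\tF(q),\Gtwo(q)\}$ with $q\equiv2,4,5,7\bmod9$ and $p=3$. Then Condition \ref{cond} holds for the characters that are trivial on $Z$.
\end{prop}
\begin{proof}
We work in $S$. We have $N\cong2^3{:}7{:}3$ for $p=2$ and $N\cong3^{1+2}{:}SD_{16}$ for $p=3$. The group over the prime field has the same Sylow normalizer, so we may assume that the field automorphisms centralize $N$. Then $\Gamma\cong N\times\Out(S)$, and all local characters are $\Gamma$-invariant and extend trivially.

For $p=2$, the group $N$ has eight irreducible characters, all of odd degree. Two are rational, two have field $\Q(\sqrt{-7})\subseteq\Q_2$, and four have field $\Q(\sqrt{-3})$. The odd degree characters of $S$ are four characters that are determined by their degrees, and four unipotent characters with field $\Q(\sqrt{-3})$. All are $\Gamma$-invariant.

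For $p=3$, the local $3'$-characters are the nine irreducible characters of $3^2{:}SD_{16}$. Their values lie in $\Q(\sqrt{-2})\subseteq\Q_3$. Six of the nine global $3'$-characters are unipotent, and hence $\Gamma$-invariant \cite[Theorem 2.5]{Mal08}. They are rational by (F3), and because the two irrational unipotent characters of $\Gtwo(q)$ have degree $q(q^2-1)^2/3$. The other three have distinct degrees and form the Lusztig series of the unique semisimple class with centralizer $\SL_3(q)$ or $\SU_3(q)$. So $\Gamma\times\cH$ fixes all nine.

In both cases we obtain an equivariant bijection. As $C_S(P)\le P$, the principal block is the only block of maximal defect. Lemmas \ref{block}(a) and \ref{match} complete the proof.
\end{proof}

\subsection{Special linear and special unitary groups}\label{seclin}
Let $p=3$ and let $S$ be as in Theorem A(ii), with $q=l^f>2$ and $l$ prime. Put $\varepsilon=1$ in the linear case and $\varepsilon=-1$ in the unitary case. We have $Z=1$, except that $Z\cong C_4\times C_4$ for $S=\PSL_3(4)$. Further, $P\cong C_3\times C_3$ and $N/Z=P\rtimes Q$, where $Q\cong Q_8$ acts regularly on $P\setminus\{1\}$. The group $\Gamma$ induces $\GL_2(3)$ on $P$. Fix $1\ne u\in P$ and $1\ne\lambda\in\Irr(P)$.

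Let $t$ be the involution in $Q$. The Frattini argument gives $\Gamma=P\rtimes C_\Gamma(t)$. For $\chi\in\Irr(G)$, let $K_1$ be the stabilizer of $\lambda$ in $K_\chi\cap(C_\Gamma(t)\times\cH)$, and put $E_\chi=K_1\cap\Gamma$. Since $Q$ is regular on $\Irr(P)\setminus\{1\}$, we have
\[
K_\chi=(N/Z)\rtimes K_1,\qquad D_\chi=Y\rtimes E_\chi .
\]

\begin{lemma}\label{pm}
Let $\psi\in\Irr(N)$ be $K_\chi$-invariant and lie over the same character of $Z$ as $\chi$. If $\chi(u),\psi(u)\in\{\pm1\}$, then $\chi$ and $\psi$ are matched.
\end{lemma}
\begin{proof}
Consider the generalized character $(1-\lambda)\times(1-\lambda)$ of $P\times P$. Extend its four linear constituents trivially to $(P\times P)\rtimes E_\chi$ and induce to $D_\chi$. The resulting generalized character $\Phi$ is invariant under $K_1$, and hence under $K_\chi$. As $\chi$ and $\psi$ are constant on $P\setminus\{1\}$,
\[
\langle\Phi_Y,\chi\times\overline\psi\rangle=\langle1-\lambda,\chi_P\rangle\,\langle1-\lambda,\overline\psi_P\rangle=\chi(u)\psi(u)=\pm1 .
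\]
Now apply Lemma \ref{gcd}.
\end{proof}

The group $N/Z$ has four linear characters, a character $\pi$ of degree $8$ with $\pi(u)=-1$, and a character $\rho_0$ of degree $2$. The last one extends to a $\Q_3$-valued character of $\Gamma$, because the faithful characters of degree $2$ of $\GL_2(3)$ have field $\Q(\sqrt{-2})$.

\begin{prop}\label{lin}
Condition \ref{cond} holds for the characters that are trivial on $Z$.
\end{prop}
\begin{proof}
The $3'$-characters of $S$ are $1$, the Steinberg character $\mathrm{St}$, the unipotent character $\rho$ of degree $q(q+\varepsilon)$, and three characters $\varphi_j$ of degree $(q+\varepsilon)(q^2+\varepsilon q+1)/3$. All but $\rho$ take the value $\pm1$ on $u$ \cite{SF73}.

The diagonal automorphisms permute the $\varphi_j$ cyclically, and likewise the three non-trivial linear characters of $N/Z$. The congruence on $q$ gives $3\nmid f$. So on both triples the point stabilizers in $\Out(S)$ are complements to the normal Sylow $3$-subgroup. These complements are conjugate, so the two actions are isomorphic. Both induce $S_3$, and $\cH$ acts trivially because it commutes with them. Together with $1\mapsto1$, $\mathrm{St}\mapsto\pi$ and $\rho\mapsto\rho_0$, this gives an equivariant bijection.

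By Lemmas \ref{pm} and \ref{match}, it remains to extend $\rho$ to a $\Q_3$-valued character of $\Aut(S)$. Fields of such extensions are determined in general in \cite{DM24,RSST25}; here the classical models of $\rho$ suffice.

Let $\varepsilon=1$. Then $\Aut(S)$ acts on the incidence graph of the projective plane. The $\Q_3$-valued functions on its vertices that sum to zero both on the points and on the lines afford $2\rho$. On this space the adjacency operator has square $q$ and interchanges the two summands. Since $q\equiv1\bmod3$, we have $\sqrt q\in\Q_3$, and the $\sqrt q$-eigenspace affords the extension.

Let $\varepsilon=-1$, so that $f$ is odd and $l\equiv2\bmod3$. The group $\PGU_3(q)$ acts on the curve $C\colon x^{q+1}+y^{q+1}+z^{q+1}=0$, and the \'etale cohomology group $H^1(C,\Q_3)$ affords $\rho$ on $S$ \cite{HM78}. The Frobenius map $F_l$ of $C$ normalizes this action and induces the field automorphism. Its power $F_l^{2f}$ acts as a scalar, which is $-q$ because $|C(\mathbb{F}_{q^2})|=q^3+1$. Now $\sqrt{-l}\in\Q_3$ and $(F_l/\sqrt{-l})^{2f}=1$. So $H^1(C,\Q_3)$ is a module for $\PGU_3(q)\rtimes C_{2f}=\Aut(S)$.
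\end{proof}

\subsection{Some explicit groups}\label{small}
What remains is $\PSL_2(8)$ for $p=7$, the Tits group for odd $p$, and the characters that are non-trivial on $Z$ for $\tB(8)$, $\Gtwo(4)$ and $\PSL_3(4)$. Character values, lifting orders and subgroups of these groups are quoted from \cite{ATLAS}.

\begin{prop}\label{easy}
Condition \ref{cond} holds for $\PSL_2(8)$ with $p=7$, for $\tB(8)$ with $p=5,7,13$, and for $\tF(2)'$ with $p=3,5,13$.
\end{prop}
\begin{proof}
For $\PSL_2(8)$ we have $N\cong D_{14}$. Send the characters of degrees $1$ and $8$ to the linear characters. Send each character of degree $9$ to the character of degree $2$ with the same values on $P\setminus\{1\}$. This bijection is equivariant, and Lemma \ref{tau} applies on both sides.

For $\tB(8)$, the subgroup used in Theorem \ref{generic} is the Sylow normalizer. The group $\Out(S)\cong C_3$ permutes the three characters $\nu\ne1$ of $Z\cong C_2\times C_2$ regularly. So $D_\chi=Y$ for $\chi$ over $\nu$, and we only need an $\cH$-equivariant bijection over one $\nu$. The global characters over $\nu$ have degrees $40,40,40,56,56,56,64,104$. The two triples have as fields the cubic subfields of the $7$-th and $13$-th cyclotomic fields, respectively. The first field lies in $\Q_{13}$ and the second in $\Q_5$. Involutions of $S$ lift to involutions, so $N/\ker\nu$ is the direct product of $C_2$ with $5{:}4$, $7{:}2$ or $13{:}4$. Hence on both sides $\cH$ has five fixed points for $p=5$, two fixed points and one orbit of length $3$ for $p=7$, and four fixed points and one orbit of length $3$ for $p=13$. The orbits of length $3$ have the same field on both sides.

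For the Tits group, $\Gamma$ is $3^{1+2}{:}SD_{16}$, $5^2{:}G_8$ or $13{:}12$, and its subgroup $N$ of index $2$ is $3^{1+2}{:}D_8$, $5^2{:}(C_4\circ\SL_2(3))$ or $13{:}6$. The global $p'$-characters are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
$p$ & $\Gamma$-invariant characters & pairs interchanged by $\Gamma$ & field of a pair over $\Q_p$\\
\midrule
$3$ & $1,325,650$ & $26,1300,2048$ & $\Q_3$\\
$5$ & $1,27,27,78,351,351,351,1728$ & $26,624,702,2048$ & $\Q_5(\sqrt{-3})$\\
$13$ & $1,27,27,300,675,1728$ & $2048$ & $\Q_{13}(\sqrt{13})$\\
\bottomrule
\end{tabular}
\end{center}
The invariant characters have $\Q_p$-valued extensions to $\tF(2)$, and for $p=5,13$ each pair is an $\cH$-orbit. Clifford theory over $P/P'$ gives the same pattern for $N$. For $p=3$, its nine $3'$-characters are rational, and the pairs consist of two linear characters and the four of degree $4$. For $p=5$, it has sixteen characters, and the pairs consist of the eight whose field contains $\sqrt{-3}$. For $p=13$, it has six linear characters and one pair of degree $6$. The $p'$-characters of $\Gamma$ have values in $\Q(\sqrt{-2})$, $\Q(i)$ and $\Q(i,\sqrt{-3})$, respectively, and hence in $\Q_p$. So there is an equivariant bijection, and Lemma \ref{match} applies.
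\end{proof}

Now let $p=3$. Let $e\in\Gamma$ be an outer involution that fixes an $\cH$-invariant irreducible character of $X\in\{G,N\}$. We call this character \emph{$e$-inert} if its two extensions to $X\rtimes\langle e\rangle$ are interchanged precisely by the odd elements of $\cH$. This is the case if their field is $\Q(i)$, $\Q(\sqrt2)$, $\Q(i,\sqrt2)$ or $\Q(\sqrt{-7})$. If $\chi$ and $\psi$ are both $e$-inert, then the two sign changes cancel, and the extensions of $\chi\times\overline\psi$ to $Y\langle e\rangle$ are $\cH$-invariant. When fields of extensions to $G\rtimes\langle e\rangle$ are read from \cite{ATLAS}, one has to use the isoclinic variant in which $e$ lifts to an involution.

\begin{prop}\label{g24}
Condition \ref{cond} holds for $\Gtwo(4)$ and $p=3$.
\end{prop}
\begin{proof}
Here $Z=\langle z\rangle$ has order $2$. Let $e$ be the field automorphism. There are nine faithful $3'$-characters of $G$. Six form pairs of degrees $104$, $1820$ and $5824$ with field $\Q(\sqrt5)$. Each pair is interchanged by $e$ and by the odd elements of $\cH$. The other three are rational, of degrees $364$, $560$ and $4096$. Their extensions have fields $\Q(\sqrt2)$, $\Q(\sqrt2)$ and $\Q(\sqrt{-7})$, so they are $e$-inert. It suffices to find the same pattern in $N$.

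The preimage $H\ge N$ of $C_S(e)=\Gtwo(2)$ has a subgroup $U\times Z$ of index $2$, where $U\cong\PSU_3(3)$. Short root elements lift to elements of order $4$, so $H/U\cong C_4$. As $e$ is conjugate to $ez$, it does not centralize $H$. Hence $h^e=hz$ for $h\in H\setminus UZ$.

Let $\mu$ be the restriction to $N$ of a faithful character of $H/U$. Then $\mu^2$ has kernel $N_0=Z\times(P\rtimes C_8)$. The $3'$-characters of $N$ that are non-trivial on $Z$ are the products of $\mu$ with the nine characters of $3^2{:}SD_{16}$, which are fixed by $e$ and $\cH$. So $e$ and the odd elements of $\cH$ act on them as multiplication by $\mu^2$, and the even elements act trivially. This gives three pairs and three fixed characters, namely those of degree $2$.

Each fixed character is induced from a linear character $\kappa$ of $N_0$ that has order $4$ or $8$ on $C_8$. Extend $\kappa$ trivially to $N_0\times\langle e\rangle$ and induce to $N\rtimes\langle e\rangle$. The resulting extension has values in $\Q(i,\sqrt2)$. Its value on $ge$ is $\kappa(g)-\kappa(g)^3=2i$ if $g\in C_8$ and $\kappa(g)=i$. So the fixed characters are $e$-inert.
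\end{proof}

\begin{prop}\label{l34}
Condition \ref{cond} holds for $\PSL_3(4)$ and $p=3$.
\end{prop}
\begin{proof}
We keep the notation of Section \ref{seclin}. We have $\Out(S)=\langle c\rangle\times S_3$, where $c$ has ATLAS type $2_1$ and inverts $Z$. The other involutions have type $2_2$ (field) or $2_3$ (graph). Let $1\ne\nu\in\Irr(Z)$. The global $3'$-characters over $\nu$ are one of degree $64$, a character $\rho_\nu$, and two pairs. The members of one pair differ on elements of order $5$, and those of the other on elements of order $7$. The degrees are as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
$G/\ker\nu$ & involutions in $\Out(S)_\nu$ & $\rho_\nu$ & pair with $\sqrt5$ & pair with $\sqrt{-7}$\\
\midrule
$2.S$ & $2_1,2_2,2_3$ & $70$ & $28$ & $10$\\
$4_1.S$ & $2_3$ & $56$ & $8$ & $80$\\
$4_2.S$ & $2_2$ & $20$ & $28$ & $80$\\
\bottomrule
\end{tabular}
\end{center}
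The group $\Out(S)_\nu$ has order $4$ in the first row and order $2$ otherwise. All of these characters except $\rho_\nu$ take the value $\pm1$ on $u$.

Since $Q_8$ has trivial Schur multiplier, $N'\cap Z=1$. So the local characters over $\nu$ are four linear characters $\mu$, together with $\mu\pi$ and $\rho'_\nu=\mu\rho_0$. The last two do not depend on the choice of $\mu$.

\emph{Step 1: $c$ acts on $N/N'$ by cubing.} For each subgroup $C\le Q$ of order $4$, the group $PC$ lies in a subgroup $A_6$ of $S$, whose normalizer in $S.2_1$ is $M_{10}$. Choose a representative of $c$ in $M_{10}$ that normalizes $P$. The derived subgroup of the preimage of $A_6$ in $G$ is a quotient of $\SL_2(9)$. On $\SL_2(9)$ our representative acts as a diagonal automorphism times the field automorphism. It stabilizes the Borel subgroup $B$ lying over $PC$, and so it cubes the elements of $B/O_3(B)\cong\mathbb{F}_9^\times$. It also cubes the elements of $Z$. The images of $Z$ and of these groups $B$ generate $N/N'$, which proves the claim.

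\emph{Step 2: if $\nu$ has order $2$, then each $\mu$ has order $4$.} The group $Q$ meets all three classes of elements of order $4$ in $S$, and some of these lift to elements of order $8$. As $N'\cap Z=1$, the group $N$ has a linear character of order $8$. Its square has order $4$ and lies over a character of $Z$ of order $2$. All three such characters of $Z$ are conjugate under $\Gamma$, and the claim follows.

\emph{Step 3: the bijection.} The two classes of elements of order $5$ are interchanged by the types $2_1$ and $2_2$ only, and those of order $7$ by $2_1$ and $2_3$ only. The odd elements of $\cH$ negate $i$, $\sqrt5$ and $\sqrt{-7}$. So they act on the global characters as $c$ does, while the even elements act trivially. By Step 1 the same holds locally. It therefore suffices to compare the actions of $\Out(S)_\nu$ on the four characters in the pairs and on the four characters $\mu$.

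An involution of type $2_2$ or $2_3$ acts on the former as a transposition. The latter form an affine plane over $\Irr(Q/Q')\cong\mathbb{F}_2^2$, on which the involution acts with non-trivial linear part, hence also as a transposition. If $\nu$ has order $2$, then $c$ acts non-trivially on both sets, by Steps 1 and 2 in the local case. So on both sets the two transpositions are disjoint. We obtain an equivariant bijection that preserves $\nu$ and maps $\rho_\nu$ to $\rho'_\nu$. By Lemma \ref{pm}, it remains to match these two characters.

\emph{Step 4: $\nu$ of order $4$.} Put $\chi=\rho_\nu$. If $\psi\in\Irr(N)$ is $K_\chi$-invariant and $\langle\chi_N,\psi\rangle=1$, then $\chi$ and $\psi$ are matched, by Lemma \ref{gcd} applied to $\Ind_{\Gamma_\chi}^{D_\chi}1$. We have $\chi(u)=2$, so $\langle\chi_P,1\rangle$ is $4$ for $\chi(1)=20$ and $8$ for $\chi(1)=56$.

The character of degree $20$ vanishes over the involutions of $S$, and $\rho'_\nu$ vanishes over the elements of order $4$. Only $PZ$ contributes to the scalar product, and $\langle\chi_N,\rho'_\nu\rangle=2\cdot4/8=1$.

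The character of degree $56$ vanishes on $N\setminus PZ$, so $\langle\chi_N,\mu\rangle=8/8=1$ for each $\mu$. By Step 3 some $\mu$ is $K_\chi$-invariant, and so it is matched with $\chi$. Multiplying by the conjugate of the $\Q_3$-valued extension of $\rho_0$, inflated to $D_\chi$, shows that $\mu\rho_0$ is matched with $\chi$ as well.

\emph{Step 5: $\nu$ of order $2$.} For $\chi=\rho_\nu$ we have $K_\chi=\Gamma_\chi\times\cH$ and $E_\chi=\{1,e_1,e_2,e_3\}$, with $e_j$ an involution of type $2_j$. The extensions of $\chi$ to $G\rtimes\langle e_j\rangle$ have fields $\Q(\sqrt2)$, $\Q(i)$ and $\Q(\sqrt2)$ for $j=1,2,3$.

By Step 2, the image of $N$ under $\rho'_\nu=\mu\rho_0$ is a dihedral group $D_8\le\GL_2(\mathbb{C})$. Let $r$ be its rotation of order $4$. The element $e_1$ centralizes $N/Z$ and inverts $\mu$. So it acts on $D_8$ as $r$ does, and it is represented by $\pm ir$. The elements $e_2$ and $e_3$ induce outer involutory automorphisms of $D_8$, so they are represented by reflections in $D_{16}$. The local extensions thus have fields $\Q(i)$, $\Q(\sqrt2)$ and $\Q(\sqrt2)$. Hence $\chi$ and $\rho'_\nu$ are $e_j$-inert for all $j$.

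Let $V$ be a $\Qab Y$-module affording $\chi\times\overline{\rho'_\nu}$, and let the involution $M_j\in\GL(V)$ represent $e_j$ in an extension to $Y\langle e_j\rangle$. For $\sigma\in\cH$, choose a $\sigma$-semilinear bijection $J_\sigma$ of $V$ that commutes with $Y$. The three extensions are $\cH$-invariant, so $J_\sigma$ commutes with each $M_j$. By Schur's lemma $M_1M_2=\pm M_2M_1$. The negative sign would give $M_3=\pm iM_1M_2$, which does not commute with $J_\sigma$ for odd $\sigma$. So $M_1$ and $M_2$ commute, and they define an $\cH$-invariant extension to $D_\chi=Y\rtimes E_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The defining characteristic is covered by the results quoted in the introduction. For the other primes, (i) follows from Theorem \ref{generic} and Propositions \ref{ree} and \ref{easy}. Part (ii) follows from Propositions \ref{lin} and \ref{l34}, and part (iii) from Propositions \ref{ree} and \ref{g24}.
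\end{proof}

\end{document}
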